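\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[subsection]{Remark}
\newtheorem{pg}[subsection]{}
\numberwithin{equation}{subsection}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\mls}{\mathscr}
\newcommand{\M}{\mathscr{M}}
\newcommand{\OO}{\mathscr{O}}
\newcommand{\fl}{\mathrm{fl}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Sp}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\NPic}{NPic}
\DeclareMathOperator{\NU}{NU}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Ker}{Ker}
\begin{document}

\title{The Picard and Brauer groups of $\M_{1,1}$ over an arbitrary base}
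\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the Picard group of the moduli stack of elliptic curves over every base scheme, removing the hypotheses from a theorem of Fulton and Olsson. We then determine its cohomological Brauer group in the same generality.
\end{abstract}

\maketitle

\section{Introduction}

For a scheme $S$ write $\M_S=\M_{1,1,S}$ for the stack of elliptic curves over $S$, and $\pi:\M_S\to\A^1_S$ for the $j$-invariant. Let $\lambda$ be the Hodge bundle, whose twelfth power is trivialized by the discriminant $\Delta$. Over a field of characteristic other than $2$ and $3$, Mumford \cite{Mu} proved that the Picard group is $\Z/(12)$. Fulton and Olsson \cite[1.1]{FO} proved that for connected $S$ the map
\begin{equation}\label{FOmap}
\Z/(12)\times\Pic(\A^1_S)\to\Pic(\M_S),\qquad (i,P)\mapsto\lambda^{i}\otimes\pi^*P
\end{equation}
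is an isomorphism provided that $S$ is reduced or $2$ is invertible on $S$. They also showed that it is not surjective over the dual numbers in characteristic $2$. Here we compute $\Pic(\M_S)$ with no hypothesis on $S$.

The missing invariant is the scalar $\eps(L)\in\mu_2(\A^1_S)$ by which the automorphism $-1$ of an elliptic curve acts on a line bundle $L$. This square root of unity can depend on $j$. Using restriction to $j=0$, define for $i=0,1$
$$
N^i(S)=\Ker\bigl(H^i_{\fl}(\A^1_S,\mu_2)\to H^i_{\fl}(S,\mu_2)\bigr),
$$
so that $H^i_{\fl}(\A^1_S,\mu_2)=H^i_{\fl}(S,\mu_2)\oplus N^i(S)$. For example
$$
N^0(\Sp R)=\{u\in R[j]: u^2=1,\ u(0)=1\}.
$$
To each $u\in N^0(S)$ we attach in section \ref{secL} a line bundle $L_u$ with $\eps(L_u)=u$, given by an explicit cocycle in Weierstrass coordinates.

\begin{thm}\label{thm1}
For every scheme $S$ the map
$$
H^0(S,\Z/(12))\times\Pic(\A^1_S)\times N^0(S)\to\Pic(\M_S),\qquad (i,P,u)\mapsto\lambda^i\otimes\pi^*P\otimes L_u
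$$
is an isomorphism of groups.
\end{thm}

\begin{cor}\label{cor1}
Let $S$ be connected. Then \ref{FOmap} is an isomorphism if and only if $\Gamma(S,\OO_S)$ contains no nonzero element $a$ with $2a=a^2=0$.
\end{cor}

\begin{rem}
Thus \ref{FOmap} is an isomorphism for every connected $S$ flat over $\Z$. For an $\F_2$-algebra $R$ we have $N^0(\Sp R)=1+jI[j]$, where $I=\{a\in R:a^2=0\}$. For $n\geq2$ we find $\Pic(\M_{\Z/(2^n)})\simeq\Z/(12)\oplus j\F_2[j]$.
\end{rem}

The same method works one degree higher. The Brauer group of $\M_S$ was computed by Antieau and Meier \cite{AM} over $\Z$ and several other bases, by Shin \cite{Sh} over finite and algebraically closed fields of characteristic $2$, and by Di Lorenzo and Pirisi \cite{DP} over all fields. Meier \cite{Me} studied it through the coarse moduli space. Achenjang \cite{Ac} proved that $\Br'(\M_S)\simeq\Br'(\A^1_S)\oplus H^1(S,\Z/(12))$ for regular noetherian $\Z[1/2]$-schemes, and raised the problem of understanding the extra ``wild'' $\Z/(2)$ that appears over fields of characteristic $2$. Put
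$$
W(S)=\Ker\bigl(H^0(S,\Z/(2))\to\mu_2(S),\ \ e\mapsto(-1)^e\bigr).
$$
For connected $S$ this group is $\Z/(2)$ if $2=0$ on $S$, and is zero otherwise.

\begin{thm}\label{thm2}
For every scheme $S$ there is a natural exact sequence
$$
0\to H^2(\A^1_S,\Gm)\oplus H^1(S,\Z/(12))\oplus N^1(S)\to H^2(\M_S,\Gm)\to W(S)\to0.
$$
The sequence of torsion subgroups is also exact.
\end{thm}

\begin{rem}
The group $N^1(S)$ vanishes if $2$ is invertible on $S$, or if $S$ is noetherian and normal. For $S=\Sp\Z/(4)$ it is $j\F_2[j]$. The theorem shows that Shin's class over $\overline{\F}_2$ lifts to a connected base only if $2=0$ there. The extension in \ref{thm2} is described in \ref{extension}.
\end{rem}

\begin{pg}\label{known}
{\bf Results used.} Cohomology is \'etale unless marked $\fl$. We write $g:\A^1_S\to S$ for the projection and $U\subset\A^1_S$ for the locus where $j(j-1728)$ is invertible. Besides standard facts we use the following.
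\begin{enumerate}
\item[(a)] The map $\pi$ is flat and is a coarse moduli space, so $\pi_*\OO=\OO$ \cite[4.4]{FO}. Over $U$ the stack is $U\times B(\Z/(2))$ \cite[3.2]{Sh}.
\item[(b)] If $R$ is a field or a discrete valuation ring, then $\Pic(\M_R)=\Z/(12)$, generated by $\lambda$ \cite[\S3]{FO}.
\item[(c)] If $k$ is a separably closed field, the cokernel of $\pi^*:H^2(\A^1_k,\Gm)\to H^2(\M_k,\Gm)$ has order $2$ in characteristic $2$ and is zero otherwise \cite{DP}. Moreover $H^2(\M_{\overline{\F}_2},\Gm)\simeq\Z/(2)$ and $H^2(\M_{\F_2},\Gm)\simeq\Z/(24)$ \cite[1.1, 1.2]{Sh}. We use these only for \ref{thm2}.
\item[(d)] A finite system of polynomial equations over an excellent henselian local ring has a solution if it has one modulo every power of the maximal ideal \cite{PP,Po}.
\end{enumerate}
The induction over nilpotent thickenings below follows \cite{FO}. The use of the Leray spectral sequence of $\pi$ in degree $2$ follows \cite{Me,Ac}.
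\end{pg}

\section{The action of $-1$}

\begin{pg}\label{epsdef}
Let $\iota=[-1]$. It is a central automorphism of every object of $\M_S$, and quadratic twisting is a morphism
$$
\mathrm{tw}:\M_S\times B(\Z/(2))\to\M_S
$$
over $\A^1_S$ which is the identity on $\M_S$ and sends the generator of $\Z/(2)$ to $\iota$. For an abelian sheaf $A$ let $K(A)$ be the complex $A\xrightarrow{2}A$ in degrees $0$ and $1$. The complex $K(\Gm)$ computes the flat cohomology of $\mu_2$.

Suppose that $\iota$ acts trivially on $A$, as it does on $\OO$ and $\Gm$. Then $\mathrm{tw}^{-1}A=\mathrm{pr}^{-1}A$, where $\mathrm{pr}$ is the first projection. The periodic resolution for $\Z/(2)$ gives
\begin{equation}\label{periodic}
R\mathrm{pr}_*\mathrm{pr}^{-1}A=A\oplus K(A)[-1]\oplus K(A)[-3]\oplus\cdots.
\end{equation}
Pulling back along $\mathrm{tw}$ and projecting to the second summand, we get the transgression
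$$
\eps:R\pi_*A\to R\pi_*K(A)[-1],
$$
which is functorial in $A$ and $S$.

Take $A=\Gm$. In degree $1$, $\eps(L)$ is the scalar by which $\iota$ acts on $L$. In particular $\eps(\lambda)=-1$. Setting $\mls F=R^1\pi_*\Gm$, we obtain a map of sheaves $\eps:\mls F\to\mu_2$ on $\A^1_S$, which is an isomorphism over $U$.

In degree $2$, the class $\eps(\alpha)\in H^1_{\fl}(\M_S,\mu_2)$ is the torsor of lifts of $\iota$ to automorphisms of square $1$ in the gerbe $\alpha$. Its underlying line bundle $P_\alpha$ corresponds to the $\Gm$-torsor of all lifts of $\iota$.
\end{pg}

\begin{lem}\label{commutator}
Let $\gamma$ be an automorphism of an object $x$ of $\M_S$ such that $\iota$ is a power of $\gamma$. Then $\gamma$ acts trivially on $x^*P_\alpha$. In particular $\eps(P_\alpha)=1$.
\end{lem}
\begin{proof}
Locally $\gamma$ has a lift $\tilde\gamma$ to the gerbe, and it acts on the lifts of $\iota$ by conjugation. Each lift of $\iota$ is a scalar times a power of $\tilde\gamma$, and so commutes with $\tilde\gamma$.
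\end{proof}

\section{Coherent cohomology over a field}

Let $k$ be a field. In characteristic $2$ we have $K(\OO)=\OO\oplus\OO[-1]$. For $i=1,2$, the map $\eps$ on $H^i(\M_k,\OO)$ therefore has a component
$$
\rho_i:H^i(\M_k,\OO)\to H^0(\M_k,\OO)=k[j].
$$
It is computed by restricting a class to the subgroup $\{1,\iota\}$ of the automorphism group and using $H^i(\Z/(2),\OO)=\OO$.

\begin{prop}\label{coh}
Let $i\in\{1,2\}$. If $\mathrm{char}(k)\neq2$ then $H^i(\M_k,\OO)=0$. If $\mathrm{char}(k)=2$ then $\rho_i$ is injective with image $jk[j]$.
\end{prop}

For $i=1$ most of this is in \cite[\S5, \S6]{FO}, and these groups also occur in Bauer's calculation \cite{Ba}. We give a direct proof.

\begin{proof}
We may assume $k$ algebraically closed. Outside characteristics $2$ and $3$ the stack is tame with affine coarse space, so the groups vanish.

In characteristic $2$ the Hesse family \cite[\S6]{FO} gives $\M_k=[Y/\Gamma]$ with
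$$
\Gamma=\mathrm{SL}_2(\F_3),\qquad Y=\Sp k[\mu,(\mu^3-1)^{-1}],\qquad j=\mu^{12}/(\mu^3-1)^3.
$$
The group $\Gamma$ fixes the point $\mu=0$. It permutes the four points of $\mathbb P^1-Y$ transitively, with stabilizer $\Gamma_c=\{\pm1\}\times\Z/(3)$.

In characteristic $3$ let $Y=\mathbb P^1-\{0,1,\infty\}$ be the Legendre line and $\Gamma=S_3$. The stack of full level $2$ structures is a $\Gamma$-torsor over $\M_k$ and a tame gerbe over $Y$. The group $\Gamma$ fixes the point $-1$, and permutes the points of $\mathbb P^1-Y$ transitively with stabilizer $\Gamma_c$ of order $2$.

In both cases $H^i(\M_k,\OO)=H^i(\Gamma,B)$ with $B=\Gamma(Y,\OO_Y)$. Evaluation at the fixed point splits the inclusion of $\Gamma$-modules $k\subset B$. Also $H^i(\Gamma,k)=0$ for $i=1,2$. Indeed, this group is the space of invariants of $\Z/(3)$ in $H^i(Q_8,k)$, respectively of $\Z/(2)$ in $H^i(\Z/(3),k)$, and in these degrees only nontrivial characters occur.

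Let $O_c\subset K_c$ be the completed local ring and its fraction field at a point $c\in\mathbb P^1-Y$. By partial fractions, $B/k$ is induced from the $\Gamma_c$-module $K_c/O_c$. Shapiro's lemma gives
$$
H^i(\Gamma,B)\simeq H^i(\Gamma,B/k)\simeq H^i(\Gamma_c,K_c/O_c).
$$
In characteristic $3$ this is zero. In characteristic $2$, restriction to $\{\pm1\}$ identifies it with
$$
(K_c/O_c)^{\Z/(3)}=k((1/j))/k[[1/j]]=k[j]/k,
$$
and the resulting isomorphism sends $a$ to the class of $\rho_i(a)$. Finally $\rho_i(a)$ vanishes at $j=0$, because restriction to the fixed point factors through $H^i(\Gamma,k)=0$.
\end{proof}

\section{The line bundles $L_u$}\label{secL}

\begin{pg}
Let $T$ be \'etale over $\A^1_S$, and let $V$ be a scheme \'etale over $\M_S\times_{\A^1_S}T$. Consider Weierstrass coordinates $w=(x,y)$ on the universal curve over $V$, satisfying
$$
y^2+a_1xy+a_3y=x^3+a_2x^2+a_4x+a_6.
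$$
With the usual notation \cite[III.1]{Si} we have $j=c_4^3/\Delta$. Call $w$ \emph{good} if $a_1$ divides $c_4$.

Good coordinates exist \'etale locally. Where $2$ is invertible we can arrange $a_1=1$. Where $3$ is invertible, a point of order $3$ gives an equation
\begin{equation}\label{level3}
y^2+a_1xy+a_3y=x^3,\qquad c_4=a_1(a_1^3-24a_3),\qquad\Delta=a_3^3(a_1^3-27a_3).
\end{equation}
Since $\pi$ is flat, $j$ is a nonzerodivisor on $V$, so we may compute in $\OO_V[1/j]$. In good coordinates $a_1$ and $c_4$ are units of this ring.

Let $w$ and $w'$ be good and related by $x=v^2x'+r$, $y=v^3y'+v^2sx'+t$. Then $va_1'=a_1+2s$. Put
$$
z(w,w')=-s/a_1,\qquad\text{so that}\qquad 1-2z(w,w')=va_1'/a_1.
$$
If we compose with a second change of coordinates from $w'$ to $w''$, with parameters $(v',r',s',t')$, then $s$ is replaced by $s+vs'$. Hence
\begin{equation}\label{law}
z(w,w'')=z+z'-2zz',\qquad\text{where } z=z(w,w'),\ z'=z(w',w'').
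\end{equation}
This is the group law interpolating between $\Gm$ and $\mathbb G_a$ which is familiar from \cite{SOS}.
\end{pg}

\begin{prop}\label{Lu}
Let $u\in\mu_2(T)$ with $u-1\in j\OO_T$. The functions
$$
\psi_u(w,w')=1+(u-1)\,z(w,w')
$$
are the transition functions of a line bundle $L_u$ on $\M_S\times_{\A^1_S}T$, and $\eps(L_u)=u$.
\end{prop}
\begin{proof}
The functions are regular because $a_1$ divides $j$. Since $(u-1)^2=-2(u-1)$, formula \ref{law} gives
$$
\psi_u(w,w')\,\psi_u(w',w'')=1+(u-1)(z+z'-2zz')=\psi_u(w,w'').
$$
Also $\psi_u(w,w)=1$, so the $\psi_u$ are units. We obtain a line bundle with a basis $\ell_w$ for each good $w$, subject to $\ell_{w'}=\psi_u(w,w')\ell_w$. The automorphism $\iota$ is the change of coordinates with $v=-1$ and $s=-a_1$. For it $z=1$ and $\psi_u=u$.
\end{proof}

\begin{lem}\label{mult}
For $u,u'\in N^0(S)$ we have $L_u\otimes L_{u'}\simeq L_{uu'}$.
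\end{lem}
\begin{proof}
Put $\kappa=(u-1)(u'-1)$. Then $uu'\kappa=\kappa$ and $\kappa^2=4\kappa$. With $z=z(w,w')$, the first of these relations gives
$$
\psi_u\psi_{u'}=\psi_{uu'}+\kappa(z^2-z)=\psi_{uu'}\cdot\bigl(1+\kappa(z^2-z)\bigr).
$$
We show that the last factor is a coboundary.

In $\Z[a_1,\dots,a_6]$ we have $c_4\equiv a_1^4$ and $c_6\equiv-a_1^6$ modulo $4$. So $p=-(c_6+a_1^2c_4)/4$ has integer coefficients. Put $d_w=p/(a_1^2c_4)$, so that $1+4d_w=-c_6/(a_1^2c_4)$. From $v^4c_4'=c_4$ and $v^6c_6'=c_6$ we get $1+4d_w=(1+4d_{w'})(1-2z)^2$. Cancelling $4$ in the universal case, which is torsion free, gives
$$
d_w=d_{w'}+(z^2-z)+4d_{w'}(z^2-z).
$$
As $\kappa^2=4\kappa$, the functions $\beta_w=1+\kappa d_w$ satisfy $\beta_w=\beta_{w'}\bigl(1+\kappa(z^2-z)\bigr)$.

In good coordinates $a_1^2c_4$ divides $j$. Moreover $\kappa/j$ is locally nilpotent, since the nonconstant coefficients of an invertible polynomial are nilpotent. So $\beta_w$ is a unit of $\OO_V$, and $\ell_w\otimes\ell_w\mapsto\beta_w^{-1}\ell_w$ is the required isomorphism.
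\end{proof}

\section{Proof of \ref{thm1}}

\begin{lem}\label{approx}
Let $S$ be of finite type over $\Z$, let $i\geq1$, and let $\xi\in H^0(\A^1_S,R^i\pi_*\Gm)$. Suppose that $\xi$ becomes zero after every base change $\Sp R\to S$ with $R$ artinian local with separably closed residue field. Then $\xi=0$.
\end{lem}
\begin{proof}
Let $A$ be the strict henselization of $\A^1_S$ at a geometric point. Let $(\Lambda,\mathfrak m)$ be the strict henselization of $S$ at its image. Over $A$ the stack is $[\Sp B/\Gamma]$, where $\Gamma$ is finite and $B$ is a finite free local $A$-algebra. The stalk of $R^i\pi_*\Gm$ is therefore $H^i(\Gamma,B^*)$, and the corresponding stalk over $\Lambda/\mathfrak m^n$ is $H^i(\Gamma,(B/\mathfrak m^nB)^*)$.

Fix a cocycle representing $\xi$ and a basis of $B$. To write the cocycle as a coboundary is to solve a finite system of polynomial equations over $A$, whose unknowns are the coordinates of the values of a cochain and of their inverses. By hypothesis the system is solvable modulo $\mathfrak m^nA$ for all $n$. As $A$ is excellent and henselian, it is solvable by \ref{known}(d).
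\end{proof}

\begin{lem}\label{small}
If $R$ is a discrete valuation ring or an artinian local ring, then $\Pic(\M_R)\to H^0(\A^1_R,\mls F)$ is bijective.
\end{lem}
\begin{proof}
Consider the Leray sequence
\begin{equation}\label{leray}
0\to\Pic(\A^1_S)\to\Pic(\M_S)\to H^0(\A^1_S,\mls F)\to H^2(\A^1_S,\Gm)\xrightarrow{\pi^*}H^2(\M_S,\Gm)
\end{equation}
for $S=\Sp R$. The first group is zero. The group $H^2(\A^1_R,\Gm)$ does not change when we replace $R$ by $R_{\mathrm{red}}$, and it then injects into the Brauer group of the function field. Since $\pi$ has a section over $U$, the last map is injective.
\end{proof}

\begin{pg}\label{thick}
Let $R$ be an artinian local ring which is not a field, with residue field $k$. Choose a nonzero $\delta\in R$ killed by the maximal ideal, and put $R_0=R/(\delta)$. We will use the exact sequence
\begin{equation}\label{exp}
0\to\OO_{\M_k}\xrightarrow{f\mapsto1+\delta f}\OO^*_{\M_R}\to\OO^*_{\M_{R_0}}\to1.
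\end{equation}
If $\mathrm{char}(k)=2$ and $L$ is the image of $a\in H^1(\M_k,\OO)$, then $\eps(L)=1+\delta\rho_1(a)$ by functoriality of $\eps$.
\end{pg}

\begin{prop}\label{sections}
For every $S$ the map
$$
H^0(S,\Z/(12))\times N^0(S)\to H^0(\A^1_S,\mls F),\qquad(i,u)\mapsto[\lambda^i\otimes L_u]
$$
is an isomorphism.
\end{prop}
\begin{proof}
It is a homomorphism by \ref{mult}. If $(i,u)$ is in the kernel then $(-1)^iu=1$. Since $u(0)=1$ this forces $u=1$, and then $i=0$ by \ref{known}(b) applied to the residue fields of $S$.

Surjectivity is now local on $S$, and by a limit argument we may assume $S$ of finite type over $\Z$. Let $\xi$ be a section of $\mls F$. Dividing by a suitable $L_u$, we may assume that $\eps(\xi)$ is constant, meaning that it lies in $\mu_2(S)$.

By \ref{small} and \ref{known}(b), over each point $s\in S$ we have $\xi=[\lambda^{i(s)}]$ for a unique $i(s)\in\Z/(12)$. The same results for discrete valuation rings show that $i(s)$ is invariant under specialization, hence locally constant. Dividing by $\lambda^i$, we may assume that $\xi$ vanishes over every point of $S$. We claim that $\xi=0$.

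By \ref{approx} and \ref{small} it is enough to prove the following: if $R$ is artinian local with residue field $k$, and $L$ is a line bundle on $\M_R$ which is trivial over $k$ and has $\eps(L)$ constant, then $L$ is trivial. By induction on the length of $R$ we may assume, in the notation of \ref{thick}, that $L$ is trivial over $R_0$. Then $L$ is the image of some $a\in H^1(\M_k,\OO)$.

If $\mathrm{char}(k)\neq2$ then $a=0$ by \ref{coh}. Otherwise $\eps(L)=1+\delta\rho_1(a)$, so $\rho_1(a)$ is a constant lying in $jk[j]$. Thus $\rho_1(a)=0$, and again $a=0$ by \ref{coh}.
\end{proof}

\begin{pg}\label{injH2}
By \ref{sections} and \ref{mult}, the map $\Pic(\M_S)\to H^0(\A^1_S,\mls F)$ in \ref{leray} is surjective and is split by the homomorphism $(i,u)\mapsto\lambda^i\otimes L_u$. This proves \ref{thm1}. It also shows that $\pi^*:H^2(\A^1_S,\Gm)\to H^2(\M_S,\Gm)$ is injective for every $S$. \qed
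\end{pg}

\begin{proof}[Proof of \ref{cor1}]
If $a\neq0$ and $2a=a^2=0$, then $1+aj$ is a nontrivial element of $N^0(S)$. Conversely, let $u=1+\sum_{m\geq n}u_mj^m\in N^0(S)$ with $n\geq1$ and $u_n\neq0$. The coefficients of $j^n$ and $j^{2n}$ in $u^2=1$ give $2u_n=0$ and $u_n^2=-2u_{2n}$. Hence $u_n^3=0$, and we can take for $a$ one of $u_n$ and $u_n^2$.
\end{proof}

\section{Two invariants of a gerbe}

Let $D\in H^1_{\fl}(\M_S,\mu_2)$ be the torsor of square roots of $\Delta$ in $\lambda^6$.

\begin{prop}\label{invariants}
For $\alpha\in H^2(\M_S,\Gm)$ there are unique elements $e(\alpha)\in H^0(S,\Z/(2))$ and $\tau(\alpha)\in H^1_{\fl}(\A^1_S,\mu_2)$ with
$$
\eps(\alpha)=e(\alpha)D+\pi^*\tau(\alpha).
$$
Moreover $e(\alpha)\in W(S)$.
\end{prop}
\begin{proof}
Write $P_\alpha=\lambda^i\otimes\pi^*P\otimes L_u$ as in \ref{thm1}. By \ref{commutator} we have $u=1$. Since $P_\alpha^2$ is trivial, $i=6e$ for a unique $e\in H^0(S,\Z/(2))$. The torsor $\eps(\alpha)-eD$ has underlying line bundle $\pi^*P$. As $\pi^*$ is fully faithful on line bundles, this torsor comes from a unique torsor on $\A^1_S$.

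For the last assertion we may assume $e=1$ everywhere, and we must show that $2=0$ on $S$. The curve $y^2=x^3+x$ has potentially good reduction. So over the ring of integers $O$ of some number field there is an elliptic curve with an automorphism $\gamma$ such that $\gamma^2=\iota$. Consider this curve over $S\times\Sp O$. The automorphism $\gamma$ acts on $\lambda$ by a square root of $-1$, hence on $P_\alpha=\lambda^6\otimes\pi^*P$ by $-1$. By \ref{commutator} it acts trivially. Thus $2=0$ on $S\times\Sp O$, which is faithfully flat over $S$.
\end{proof}

Let $\nu(\alpha)$ be the component of $\tau(\alpha)$ in $N^1(S)$. The maps $e$ and $\nu$ are homomorphisms, commute with base change, and vanish on $\pi^*H^2(\A^1_S,\Gm)$.

\begin{prop}\label{artin}
Let $R$ be an artinian local ring with separably closed residue field $k$. If $\alpha\in H^2(\M_R,\Gm)$ has $e(\alpha)=0$ and $\nu(\alpha)=0$, then $\alpha\in\pi^*H^2(\A^1_R,\Gm)$.
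\end{prop}
\begin{proof}
Suppose first that $R=k$. By \ref{known}(c) we need only find a class with $e\neq0$ in characteristic $2$, and it is enough to do so for $k=\overline{\F}_2$. Since $\M_k$ is regular, $H^2(\M_k,\Gm)$ injects into $H^2(U\times B(\Z/(2)),\Gm)$ \cite[2.5]{AM}. On the latter group $\eps$ is injective, by \ref{periodic} and the vanishing of $H^2(U,\Gm)$. Also $H^1_{\fl}(\A^1_k,\mu_2)=0$. Hence $e$ is injective on $H^2(\M_k,\Gm)\simeq\Z/(2)$, as required.

In general we use induction on the length, with notation as in \ref{thick}. The map $H^2(\A^1_R,\Gm)\to H^2(\A^1_{R_0},\Gm)$ is bijective. After subtracting a class from $\A^1_R$ we may therefore assume that $\alpha$ vanishes over $R_0$. Then $\alpha$ is the image of some $a\in H^2(\M_k,\OO)$, and by \ref{coh} we may assume $\mathrm{char}(k)=2$. Write
$$
\eps(a)=(a',f)\in H^1(\M_k,\OO)\oplus H^0(\M_k,\OO),\qquad f=\rho_2(a)\in jk[j].
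$$
The line bundle $P_\alpha$ is the image of $a'$, so $\eps(P_\alpha)=1+\delta\rho_1(a')$. By \ref{commutator} and \ref{coh} we get $a'=0$. It follows that $\tau(\alpha)$ is the Kummer class of the unit $1+\delta f$.

Since $f(0)=0$, we have $\tau(\alpha)=\nu(\alpha)=0$. So $1+\delta f=\tilde u^2$ for some $\tilde u\in R[j]^*$, and after dividing by $\tilde u(0)$ we may assume $\tilde u(0)=1$. The reduction $u$ of $\tilde u$ lies in $N^0(\Sp R_0)$.

Let $b\in H^2(\M_k,\OO)$ be the image of $L_u$ under the boundary map of \ref{exp}. Restricted to $\{1,\iota\}$, it is the obstruction to lifting the character $\iota\mapsto u$. This obstruction is measured by $\tilde u^2=1+\delta f$, so $\rho_2(b)=f=\rho_2(a)$. By \ref{coh} we have $a=b$. Thus $a$ is a boundary and $\alpha=0$.
\end{proof}

\section{Gerbes with trivial invariants}

\begin{pg}\label{filtration}
Let $\mls H$ be the kernel of $H^2(\M_S,\Gm)\to H^0(\A^1_S,R^2\pi_*\Gm)$. Equivalently, $\mls H=H^2(\A^1_S,\tau_{\leq1}R\pi_*\Gm)$. By \ref{injH2} there is an exact sequence
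\begin{equation}\label{Hseq}
0\to H^2(\A^1_S,\Gm)\to\mls H\xrightarrow{\alpha\mapsto\bar\alpha}H^1(\A^1_S,\mls F).
\end{equation}
Applying $\tau_{\leq1}$ to the morphism $\eps$ of \ref{epsdef} gives the composite $\tau_{\leq1}R\pi_*\Gm\to\mls F[-1]\to\mu_2[-1]$. Hence for $\alpha\in\mls H$ we have
\begin{equation}\label{compat}
e(\alpha)=0,\qquad\tau(\alpha)=\eps(\bar\alpha)\in H^1(\A^1_S,\mu_2)\subset H^1_{\fl}(\A^1_S,\mu_2).
\end{equation}

Let $\mls N^0$ be the \'etale sheaf $S'\mapsto N^0(S')$ on $S$. By \ref{sections} we have $g_*\mls F=\Z/(12)\oplus\mls N^0$. The map $\eps$ to $g_*\mu_2=\mu_2\oplus\mls N^0$ is $(i,u)\mapsto((-1)^i,u)$. The Leray spectral sequence of $g$ gives inclusions
$$
H^1(S,\Z/(12))\oplus H^1(S,\mls N^0)\subset H^1(\A^1_S,\mls F),\qquad H^1(S,\mls N^0)\subset N^1(S).
$$
By \ref{compat}, if $\bar\alpha=(\chi,n)$ lies in the first of these subgroups, then $\nu(\alpha)=n$.

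The pair $(\lambda,\Delta)$ defines a morphism $\Z/(12)[-1]\to\Gm$ in the derived category of $\M_S$. It induces a morphism $\Z/(12)[-1]\to\tau_{\leq1}R\pi_*\Gm$ which sends $1$ to $[\lambda]$. We obtain a homomorphism
$$
\theta:H^1(S,\Z/(12))\to\mls H\qquad\text{with}\qquad\overline{\theta(\chi)}=(\chi,0).
$$
The $\theta(\chi)$ are the cyclic classes $(\chi,\Delta)$ that appear in \cite{AM,DP}.
\end{pg}

\begin{lem}\label{henselian}
If $R$ is strictly henselian, then $\eps:H^1(\A^1_R,\mls F)\to H^1(\A^1_R,\mu_2)$ is injective.
\end{lem}
\begin{proof}
The kernel of $\eps:\mls F\to\mu_2$ is supported on the complement of $U$. This is finite over $R$, so the kernel has no higher cohomology. It remains to show that $H^0(\A^1_R,\mu_2)\to H^0(\A^1_R,\mls G)$ is surjective, where $\mls G$ is the cokernel of $\eps$.

By \ref{Lu}, the image of $\eps$ contains every local section of $\mu_2$ congruent to $1$ modulo $j$. So $\mls G$ is a quotient of the direct image of $\mu_2$ under the zero section $\Sp R\to\A^1_R$. Since $R$ is strictly henselian, every global section of $\mls G$ comes from a constant in $\mu_2(R)$.
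\end{proof}

\begin{prop}\label{kernel}
For every $S$, the map $(\pi^*,\theta)$ is an isomorphism
$$
H^2(\A^1_S,\Gm)\oplus H^1(S,\Z/(12))\to\Ker(e)\cap\Ker(\nu).
$$
\end{prop}
\begin{proof}
By \ref{filtration} the map is injective and lands in this intersection. Suppose that $e(\alpha)=0$ and $\nu(\alpha)=0$.

First, $\alpha\in\mls H$. This can be checked locally on $S$, so by a limit argument we may assume $S$ of finite type over $\Z$. It then follows from \ref{approx} and \ref{artin}.

Next, since $\nu(\alpha)=0$, the \'etale torsor $\eps(\bar\alpha)$ is the pullback of its restriction to $j=0$. It is therefore trivial over every strict henselization of $S$. By \ref{henselian}, the class $\bar\alpha$ maps to zero in $H^0(S,R^1g_*\mls F)$. So $\bar\alpha=(\chi,n)$ lies in $H^1(S,g_*\mls F)$, and $n=\nu(\alpha)=0$. By \ref{Hseq}, the class $\alpha-\theta(\chi)$ comes from $\A^1_S$.
\end{proof}

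\section{Proof of \ref{thm2}}

It remains to construct classes with prescribed invariants. We realize $N^1(S)$ by a transfer from level $3$.

\begin{pg}\label{transfer}
Suppose for now that $3$ is invertible on $S$. Let $q:\mls X\to\M_S$ be the finite \'etale cover of degree $4$ classifying subgroups of order $3$. The generators of the subgroup form a torsor $\eta\in H^1(\mls X,\Z/(2))$, on which $\iota$ acts nontrivially.

In the coordinates \ref{level3}, the function $h=a_3/(a_1^3-27a_3)$ identifies the coarse space $Y$ of $\mls X$ with $\Gm\subset\A^1_S$. The map $\varphi:Y\to\A^1_S$ given by $j$ is finite and free of rank $4$, defined by the equation
\begin{equation}\label{modular}
(1+27h)(1+3h)^3-jh^3=0.
\end{equation}
Restriction from the $h$-line to $Y$, followed by the norm along $\varphi$, defines an endomorphism $C$ of $Rg_*\Gm$ and of $Rg_*K(\Gm)$. It multiplies classes from $S$ by $4$. So it acts on the quotients
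$$
\NU(S)=H^0(\A^1_S,\Gm)/H^0(S,\Gm),\qquad\NPic(S)=\Pic(\A^1_S)/\Pic(S),
$$
and on $H^1_{\fl}(\A^1_S,\mu_2)/H^1_{\fl}(S,\mu_2)=N^1(S)$.

Cup product with $\eta$ is a morphism $K(\Gm)\to\Gm[1]$ on $\mls X$. For $\sigma\in H^1_{\fl}(\A^1_S,\mu_2)$ put
$$
T(\sigma)=\mathrm{Norm}_q(\eta\cup h^*\sigma)\in H^2(\M_S,\Gm).
$$
We claim that
\begin{equation}\label{epsT}
\eps(T(\sigma))=\pi^*C(\sigma).
\end{equation}
The construction of $\eps$ applies to $\mls X$ as well. Pulling back along $\mathrm{tw}$ adds to $\eta$ the universal class on $B(\Z/(2))$, and it does not change $h^*\sigma$. Cup product with the universal class is the inclusion of the second summand in \ref{periodic}. Therefore $\eps(\eta\cup h^*\sigma)=h^*\sigma$.

Next, $\eps$ commutes with $\mathrm{Norm}_q:q_*\Gm\to\Gm$ by functoriality. Finally, on functions coming from $Y$ the norms along $q$ and along $\varphi$ agree. Indeed they agree over the schematically dense open set $U$, where $\mls X=\M_S\times_{\A^1_S}Y$. This proves \ref{epsT}.
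\end{pg}

\begin{lem}\label{Ciso}
For every $\Z[1/3]$-scheme $S$, the endomorphism $C$ of $N^1(S)$ is bijective.
\end{lem}
\begin{proof}
In view of the Kummer sequence
$$
\NU(S)\xrightarrow{2}\NU(S)\to N^1(S)\to\NPic(S)\xrightarrow{2}\NPic(S),
$$
it suffices to show that $C$ is bijective on $\NU$ and $\NPic$. These are the hypercohomology groups in degrees $0$ and $1$ of the cone of $\Gm\to Rg_*\Gm$. So the question is local on $S$, and we may assume $S=\Sp R$ with $R$ of finite type over $\Z[1/3]$.

The group $\NU$ vanishes for reduced rings. For an ideal $J$ of square zero there is an exact sequence
$$
0\to J[h]/J\to\NU(R)\to\NU(R/J)\to0,
$$
and on the first term $C$ is the trace $J[h]/J\to J[j]/J$. Newton's identities for \ref{modular} show that $\mathrm{Tr}(h^n)$ is a polynomial in $j$ of degree $n$ with leading coefficient $3^{-6n}$. Hence this trace map is bijective. By induction on the order of nilpotence of the nilradical, $C$ is bijective on $\NU(R)$.

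For $\NPic$ we use induction on $\dim R$. We may assume $R$ reduced, since $\NPic(R)=\NPic(R_{\mathrm{red}})$. Let $R'$ be the normalization and $\mathfrak c$ the conductor. Then $\NU(R')=\NPic(R')=0$, and Milnor patching gives an exact sequence
$$
\NU(R/\mathfrak c)\to\NU(R'/\mathfrak c)\to\NPic(R)\to\NPic(R/\mathfrak c)\to\NPic(R'/\mathfrak c).
$$
It is compatible with $C$ because norms commute with base change. The rings $R/\mathfrak c$ and $R'/\mathfrak c$ have smaller dimension than $R$, so the five lemma finishes the proof.
\end{proof}

\begin{pg}
Now let $S$ be arbitrary, let $f:\M_S\to S$ be the structure map, and let $Z\subset S$ be the locus $2=0$. The zero section splits $Rg_*K(\Gm)$ as $K(\Gm)\oplus\mls N$, and $N^1(S)=H^1(S,\mls N)$. Away from $Z$ the complex $\mls N$ is acyclic, by homotopy invariance of \'etale cohomology. Since $Z\subset S[1/3]$, we get
$$
N^1(S)=H^1_Z(S,\mls N)=H^1_Z(S[1/3],\mls N)=N^1(S[1/3]).
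$$
The map $T$ of \ref{transfer} comes from a morphism $\mls N\to Rf_*\Gm[1]$ on $S[1/3]$. By excision it induces a homomorphism
$$
T:N^1(S)\to H^2_Z(S[1/3],Rf_*\Gm)=H^2_Z(S,Rf_*\Gm)\to H^2(\M_S,\Gm).
$$
Both $e$ and $\nu$ are determined by their restrictions to $S[1/3]$. So \ref{epsT} gives $e\circ T=0$ and $\nu\circ T=C$. Together with \ref{Ciso} and \ref{kernel}, this shows that
\begin{equation}\label{kere}
(\pi^*,\theta,T):H^2(\A^1_S,\Gm)\oplus H^1(S,\Z/(12))\oplus N^1(S)\to\Ker(e)
\end{equation}
is an isomorphism.

Finally we show that $e$ maps onto $W(S)$. For $S=\Sp\F_2$ the left side of \ref{kere} is $H^1(\F_2,\Z/(12))$, which has order $12$. By \ref{known}(c), a generator $\alpha_0$ of $H^2(\M_{\F_2},\Gm)\simeq\Z/(24)$ therefore has $e(\alpha_0)=1$.

In general, an element of $W(S)$ is the characteristic function of an open and closed subscheme $S_1\subset S$ which is an $\F_2$-scheme. It is the image of the torsion class equal to the pullback of $\alpha_0$ over $S_1$ and to zero elsewhere. Both assertions of \ref{thm2} follow. \qed
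\end{pg}

\begin{rem}\label{extension}
The proof also determines the extension in \ref{thm2}. The class $2\alpha_0$ is $\theta(\chi_0)$ for a generator $\chi_0$ of $H^1(\F_2,\Z/(12))$. So for a connected $\F_2$-scheme $S$, the group $H^2(\M_S,\Gm)$ is obtained from the left side of \ref{kere} by adjoining one element $\alpha_0$, subject to the single relation $2\alpha_0=\theta(\chi_0|_S)$.
\end{rem}

\begin{thebibliography}{SOS}

\bibitem[Ac]{Ac} N. Achenjang, \emph{On Brauer groups of tame stacks}, arXiv:2410.06217.

\bibitem[AM]{AM} B. Antieau and L. Meier, \emph{The Brauer group of the moduli stack of elliptic curves}, Algebra Number Theory \textbf{14} (2020), 2295--2333.

\bibitem[Ba]{Ba} T. Bauer, \emph{Computation of the homotopy of the spectrum tmf}, Geom. Topol. Monogr. \textbf{13} (2008), 11--40.

\bibitem[DP]{DP} A. Di Lorenzo and R. Pirisi, \emph{Cohomological invariants and Brauer groups of algebraic stacks in positive characteristic}, arXiv:2207.08792.

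\bibitem[FO]{FO} W. Fulton and M. Olsson, \emph{The Picard group of $\M_{1,1}$}, Algebra Number Theory \textbf{4} (2010), 87--104; arXiv:0704.2214.

\bibitem[Me]{Me} L. Meier, \emph{Computing Brauer groups via coarse moduli}, draft, 2018.

\bibitem[Mu]{Mu} D. Mumford, \emph{Picard groups of moduli problems}, in Arithmetical Algebraic Geometry (Purdue, 1963), Harper \& Row, 1965, 33--81.

\bibitem[PP]{PP} G. Pfister and D. Popescu, \emph{Die strenge Approximationseigenschaft lokaler Ringe}, Invent. Math. \textbf{30} (1975), 145--174.

\bibitem[Po]{Po} D. Popescu, \emph{General N\'eron desingularization and approximation}, Nagoya Math. J. \textbf{104} (1986), 85--115.

\bibitem[SOS]{SOS} T. Sekiguchi, F. Oort and N. Suwa, \emph{On the deformation of Artin--Schreier to Kummer}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{22} (1989), 345--375.

\bibitem[Sh]{Sh} M. Shin, \emph{The Brauer group of the moduli stack of elliptic curves over algebraically closed fields of characteristic $2$}, J. Pure Appl. Algebra \textbf{223} (2019); arXiv:1705.01657.

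\bibitem[Si]{Si} J. Silverman, \emph{The arithmetic of elliptic curves}, Graduate Texts in Mathematics \textbf{106}, Springer, 1986.

\end{thebibliography}

\end{document}
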